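\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp averaging rates for locally monotone SPDEs]
{Sharp rates in the strong averaging principle for slow-fast stochastic partial differential equations with locally monotone coefficients}
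\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, R\"ockner, Sun and Xie proved a strong averaging principle, without a rate, for slow-fast SPDEs with locally monotone coefficients. We determine the rate under their assumptions. In probability, and in mean square with an exponential weight, the error has the optimal order $\ve^{1/2}$. This also holds for fully local monotone coefficients. The unweighted moments are bounded by $C\exp(-c(\log\log\ve^{-1})^2)$, and a smooth example shows that only the constants in this bound can be improved. Order $1/2$ holds for all moments for the stochastic porous medium and $p$-Laplace equations with Lipschitz noise, and for the stochastic Burgers and periodic 2D Navier-Stokes equations when the noise is also suitably bounded. No coefficient has to be differentiable. The proof combines the variational approach with a resampling of the fast noise.
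\end{abstract}
\subjclass[2020]{60H15; 35Q30; 70K70}
\keywords{Averaging principle; Local monotonicity; Optimal convergence rate; Variational approach; Slow-fast}
\maketitle

\section{Introduction}

Fix two Gelfand triples $V_i\subseteq H_i\subseteq V_i^*$, $i=1,2$. Here $H_i$ is a separable Hilbert space, into which the reflexive Banach space $V_i$ embeds continuously and densely. Let $W^1,W^2$ be independent cylindrical Wiener processes in separable Hilbert spaces $U_1,U_2$, and let $(\mathscr F_t)$ be their augmented natural filtration. We write $|\cdot|$ for the norms of $H_i$ and of the Hilbert-Schmidt spaces $L_2(U_i,H_i)$, and $\la\cdot,\cdot\ra$ for inner products and dual pairings. We study the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\ve_t&=[A(X^\ve_t)+F(X^\ve_t,Y^\ve_t)]dt+G_1(X^\ve_t)dW^1_t, & X_0^\ve&=x\in H_1,\\
dY^\ve_t&=\ve^{-1}B(X^\ve_t,Y^\ve_t)dt+\ve^{-1/2}G_2(X^\ve_t,Y^\ve_t)dW^2_t, & Y^\ve_0&=y\in H_2,
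\end{aligned}\right.
\end{equation}
on $[0,T]$, with $\ve\in(0,1)$ and measurable coefficients
\begin{gather*}
A:V_1\to V_1^*,\qquad F:H_1\times H_2\to H_1,\qquad G_1:V_1\to L_2(U_1,H_1),\\
B:H_1\times V_2\to V_2^*,\qquad G_2:H_1\times V_2\to L_2(U_2,H_2).
\end{gather*}

The averaging principle says that, as $\ve\to0$, $X^\ve$ approaches the solution $\bar X$ of an equation in which the fast variable has been integrated out. It goes back to Khasminskii \cite{K} for diffusions and to Cerrai and Freidlin \cite{CF} for stochastic reaction-diffusion systems. Already for linear systems the strong order cannot exceed $1/2$; see \cite{L}. For semilinear SPDEs this order has been reached through Poisson equations, for instance by Br\'ehier \cite{B}, by Ge, Sun and Xie \cite{GSX} and by R\"ockner, Xie and Yang \cite{RXY}. Gao and Sun \cite{GS} reached it for the Burgers equation. They assume additive $H^1_0$-valued slow noise, bounds on derivatives of the coupling coefficients up to order three, a smallness condition on $F$, and positive Sobolev regularity of $x$.

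Much less is known in the variational framework, where $A$ need not have a linear part. Liu, R\"ockner, Sun and Xie \cite[Theorem 2.4]{LRSX} proved that all moments of $\sup_{t\le T}|X^\ve_t-\bar X_t|$ tend to zero if the slow equation is locally monotone. Their theorem has no rate, and its proof gives order $1/12$ up to a stopping time. For globally monotone coefficients, which may depend on the law, Hong, Li and Liu \cite{HLL} obtained a non-optimal rate by Khasminskii's discretization. Convergence without a rate is also known for the fully local monotone coefficients of \cite{RSZ}; see Cheng, Sun and Xie \cite{CSX} and the references there. We are not aware of an earlier proof of order $1/2$ in this framework, even for the porous medium or $p$-Laplace operator.

Our purpose is to find the true rate under the assumptions of \cite{LRSX}. The natural guess is
\begin{equation}\label{half}
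\EE\sup_{t\le T}|X^\ve_t-\bar X_t|^p\le C\ve^{p/2}.
\end{equation}
We prove that $\ve^{-1/2}\sup_{t\le T}|X^\ve_t-\bar X_t|$ is always bounded in probability. If $G_1$ is Lipschitz, we prove \eqref{half} for all $p$ with the exponential weight that comes from local monotonicity. The weight can be dropped for monotone equations, and more generally under an exponential moment condition on $\bar X$ alone. In the full class, however, \eqref{half} is false for every $p>0$, and no positive power of $\ve$ can replace $\ve^{p/2}$. We identify the worst rate in this class by matching upper and lower bounds.

The main difficulty is that the usual corrector is not available. The coefficients are only Lipschitz, and $A(X^\ve)$ takes values only in $V_1^*$. We use instead the following observation. Although $X^\ve$ typically moves by $\delta^{1/2}$ in time $\delta$, it changes only by $O(\delta)$ if $W^1$ is kept and $W^2$ is resampled during the last $\delta$ units of time. This follows from local monotonicity and needs no continuity estimate for $A$. As a result, the error is almost uncorrelated with the current fluctuation of the fast motion.

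Several ingredients are borrowed. Measuring dependence by resampling, and expanding a weakly dependent process into martingale projections, are classical devices; see \cite{ES,Go,Wu}. The exponential weight is the one used to prove uniqueness for locally monotone equations \cite[Chapter 5]{LR}. Its removal by exponential moments is as in \cite{HJ,GS}. Lemma \ref{incr} sharpens \cite[Lemma 3.2]{LRSX}. The slowly converging examples are in the spirit of Hairer, Hutzenthaler and Jentzen \cite{HHJ}.

Section \ref{S2} contains the assumptions and results. The upper bounds are proved in Section \ref{S3} and applied to concrete equations in Section \ref{S4}. The lower bounds are proved in the Appendix.

The letters $C,c$ stand for positive constants. They may depend on the coefficients, on $T,x,y$ and on the moment exponents, but never on $\ve$. The norm of $L^q(\Omega)$ is denoted by $\|\cdot\|_q$. For a process $f$ we put $f_t^*=\sup_{s\le t}|f_s|$ and $f^*=f^*_T$.

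\section{Main results}\label{S2}

The slow coefficients are subject to the following conditions, with constants $\alpha>1$, $\beta\ge0$, $\theta>0$ and for all $u,v,v'\in V_1$.

\smallskip\noindent\textbf{A1} (Hemicontinuity). The function $\lambda\mapsto\la A(u+\lambda v),v'\ra$ is continuous.

\smallskip\noindent\textbf{A2} (Local monotonicity). $F$ is Lipschitz, and
\[
2\la A(u)-A(v),u-v\ra+|G_1(u)-G_1(v)|^2\le[\rho(v)+\sigma(u)]\,|u-v|^2,
\]
where $\rho,\sigma:V_1\to[0,\infty)$ are measurable and $\rho(v)+\sigma(v)\le C(1+\|v\|_{V_1}^\alpha)(1+|v|^\beta)$.

\smallskip\noindent\textbf{A3} (Coercivity). $\la A(v),v\ra\le C(1+|v|^2)-\theta\|v\|_{V_1}^\alpha$.

\smallskip\noindent\textbf{A4} (Growth). $\|A(v)\|_{V_1^*}^{\alpha/(\alpha-1)}\le C(1+\|v\|_{V_1}^\alpha)(1+|v|^\beta)$ and $|G_1(v)|\le C(1+|v|)$.

\medskip
The fast coefficients are subject to the following conditions, with constants $\kappa>1$, $\gamma,\eta>0$, $\zeta\in(0,1)$ and for all $u,u'\in H_1$, $v,v',v''\in V_2$.

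\smallskip\noindent\textbf{B1} (Hemicontinuity). The function $\lambda\mapsto\la B(u,v+\lambda v'),v''\ra$ is continuous.

\smallskip\noindent\textbf{B2} (Strong monotonicity).
\begin{gather*}
2\la B(u,v)-B(u,v'),v-v'\ra+|G_2(u,v)-G_2(u,v')|^2\le-\gamma|v-v'|^2,\\
\la B(u,v)-B(u',v),v'\ra\le C|u-u'||v'|,\\
|G_2(u,v)-G_2(u',v')|\le C(|u-u'|+|v-v'|).
\end{gather*}

\noindent\textbf{B3} (Coercivity). $\la B(u,v),v\ra\le C(1+|u|^2+|v|^2)-\eta\|v\|_{V_2}^\kappa$.

\smallskip\noindent\textbf{B4} (Growth).
\[
\|B(u,v)\|_{V_2^*}\le C\big(1+\|v\|_{V_2}^{\kappa-1}+|u|^{2(\kappa-1)/\kappa}\big),\qquad |G_2(u,v)|\le C(1+|u|+|v|^\zeta).
\]

These eight conditions are in force throughout. With $\sigma=0$ they are the assumptions of \cite{LRSX}. (There $\rho$ is hemicontinuous, which can be arranged by enlarging it.) The next condition is used only where stated. It is assumed in all the examples of \cite{LRSX}.

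\smallskip\noindent\textbf{A5} (Lipschitz noise). $|G_1(u)-G_1(v)|\le C|u-v|$ for $u,v\in V_1$.

\medskip
Solutions are variational solutions in the sense of \cite[Definition 2.2]{LRSX}. Thus they are continuous and adapted in $H_i$, belong to $L^\alpha([0,T]\times\Omega;V_1)$ and $L^\kappa([0,T]\times\Omega;V_2)$ respectively, are square integrable in $H_i$, and satisfy the integral equations in $V_i^*$. We use the same symbol for a solution and for its progressively measurable $V_i$-valued version. It\^o's formula for the squared norm is \cite[Theorem 4.2.5]{LR}.

For $u\in H_1$, let $P^u_t$ be the semigroup of the frozen equation $dY=B(u,Y)dt+G_2(u,Y)dW^2$. By \cite[Sections 3.3 and 3.4]{LRSX}, it has a unique invariant measure $\mu^u$, the map $\bar F(u)=\int F(u,v)\mu^u(dv)$ is Lipschitz, and
\begin{equation}\label{erg}
|P^u_t[F(u,\cdot)](y)-\bar F(u)|\le C(1+|u|+|y|)e^{-ct},\qquad t\ge0.
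\end{equation}
The averaged equation is
\begin{equation}\label{ave}
d\bar X_t=[A(\bar X_t)+\bar F(\bar X_t)]dt+G_1(\bar X_t)dW^1_t,\qquad\bar X_0=x.
\end{equation}
If $\sigma=0$, then \eqref{sys} and \eqref{ave} have unique solutions, and $\bar X$ is adapted to $W^1$; see \cite[Theorem 2.3 and Section 3.4]{LRSX}. If $\sigma\ne0$, we assume that such solutions exist. Sufficient conditions are given in \cite{RSZ,CSX}.

Define the weighted error $z^\ve$ by
\[
\Lambda_t=\int_0^t[\rho(\bar X_s)+\sigma(X^\ve_s)]ds,\qquad z^\ve_t=e^{-\Lambda_t/2}|X^\ve_t-\bar X_t|.
\]
When $\sigma=0$, the weight depends only on $\bar X$. Our main result is the following.

\begin{theorem}\label{main}
\textup{(i)} For all $\ve\in(0,1)$, all $(\mathscr F_t)$-stopping times $\tau\le T$ and all $\lambda>0$,
\begin{equation}\label{m1}
\EE(z^\ve_\tau)^2\le C\ve,\qquad\PP\Big(\sup_{t\le T}z^\ve_t\ge\lambda\sqrt\ve\Big)\le C\lambda^{-2}.
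\end{equation}
Moreover,
\begin{equation}\label{m2}
\lim_{\lambda\to\infty}\ \sup_{\ve\in(0,1)}\PP\Big(\sup_{t\le T}|X^\ve_t-\bar X_t|\ge\lambda\sqrt\ve\Big)=0.
\end{equation}
\textup{(ii)} We have $\EE\sup_{t\le T}(z^\ve_t)^p\le C\ve^{p/2}$ for $0<p<2$. Under \textup{\textbf{A5}} this holds for every $p>0$.
\end{theorem}

Since $|X^\ve_t-\bar X_t|\le e^{\Lambda_T/2}z^\ve_t$, H\"older's inequality gives at once:

\begin{corollary}\label{cor}
Let $\sigma=0$.

\textup{(i)} If $\rho$ is bounded, then $\sup_{t\le T}\EE|X^\ve_t-\bar X_t|^2\le C\ve$, and \eqref{half} holds for $0<p<2$. If \textup{\textbf{A5}} also holds, then \eqref{half} holds for every $p>0$.

\textup{(ii)} If \textup{\textbf{A5}} holds and $\EE\exp(\lambda\int_0^T\rho(\bar X_s)ds)<\infty$, then \eqref{half} holds for $0<p<2\lambda$.
\end{corollary}

The next two theorems describe the unweighted moments when nothing more is assumed. We write $\ell_\ve=\log(1/\ve)$.

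\begin{theorem}\label{univ}
Let $\sigma=0$ and $p>0$. For $\ve\le e^{-1}$,
\begin{equation}\label{u1}
\EE\sup_{t\le T}|X^\ve_t-\bar X_t|^p\le C\exp\big(-c(\log\ell_\ve)^2\big).
\end{equation}
If $G_1$ is bounded, then
\begin{equation}\label{u2}
\EE\sup_{t\le T}|X^\ve_t-\bar X_t|^p\le C\exp\big(-c\,\ell_\ve^{2/(\beta+2)}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
Put $m_p(\ve)=\EE\sup_{t\le T}|X^\ve_t-\bar X_t|^p$. In each of the following cases there is a system satisfying \textup{\textbf{A1}--\textbf{A4}} and \textup{\textbf{B1}--\textbf{B4}} with $\sigma=0$, for which the stated bound holds for every $p>0$ and all small $\ve$.

\textup{(i)} The system is linear with $G_1=0$, and $m_p(\ve)\ge c\ve^{p/2}$. Moreover, $\ve^{-1/2}(X^\ve_T-\bar X_T)$ has a nondegenerate Gaussian limit.

\textup{(ii)} $H_1=\RR^2$, $H_2=\RR$, the coefficients are smooth, \textup{\textbf{A5}} holds, and
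\[
m_p(\ve)\ge\exp\big(-C(\log\ell_\ve)^2\big).
\]

\textup{(iii)} $H_1=\RR^2$, $H_2=\RR$, the coefficients are smooth, $G_1$ is constant, $\beta\ge0$ is prescribed, and
\[
m_p(\ve)\ge\exp\big(-C\ell_\ve^{2/(\beta+2)}\big).
\]

\textup{(iv)} $\rho=0$, $G_1$ is bounded, and $m_p(\ve)\ge c\,\ve\,\ell_\ve^{-p-1/2}$.
\end{theorem}

\begin{remark}
By (i), the order $1/2$ in Theorem \ref{main} is optimal. By (ii) and (iii), both bounds of Theorem \ref{univ} are optimal up to the constants. By (iv), \textbf{A5} cannot simply be omitted when $p>2$, even for monotone equations. At the endpoint $p=2$ without \textbf{A5}, we claim only \eqref{m1}.
\end{remark}

\section{Proof of the main results}\label{S3}

Subsection \ref{s31} gives moment bounds and the time regularity of $\bar X$. In Subsection \ref{s32} we run the fast equation along $\bar X$ and split the error in the drift into a feedback term, a bias and a fluctuation. Subsection \ref{s33} contains the resampling estimate, and Subsection \ref{s34} applies it to the fluctuation. The last two subsections conclude the proofs.

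We drop the superscript $\ve$ and put
\[
Z_t=X_t-\bar X_t,\qquad w_t=e^{-\Lambda_t},\qquad\Phi_t=w_tZ_t,\qquad\Gamma_t=\int_0^t(\rho+\sigma)(X_s)ds.
\]
Then $z_t=w_t^{1/2}|Z_t|$ and $|\Phi_t|\le z_t$.

Let $\GG_t=\mathscr F_t\vee\mathscr F^{W^1}_T$, where $\mathscr F_T^{W^1}$ is generated by the whole path of $W^1$ on $[0,T]$. We write $\EE_t=\EE[\,\cdot\,|\GG_t]$. By independence, $W^2$ is a $(\GG_t)$-Wiener process, and $\EE_t$ integrates out the increments of $W^2$ after time $t$. Stochastic integrals against $W^1$ are never taken in the filtration $(\GG_t)$.

\subsection{Some a priori estimates}\label{s31}

\begin{lemma}\label{mom}
For every $q\ge1$,
\[
\|X^*\|_q+\|\bar X^*\|_q+\sup_{t\le T}\|Y_t\|_q+\Big\|\int_0^T\big(\|X_t\|_{V_1}^\alpha+\|\bar X_t\|_{V_1}^\alpha\big)dt\Big\|_q+\|\Gamma_T\|_q+\|\Lambda_T\|_q\le C.
\]
\end{lemma}

\begin{proof}
The first three bounds are proved in \cite[Sections 3.1 and 3.4]{LRSX}. We recall the argument, which does not use the monotonicity of $A$. Conditions \textbf{B2}--\textbf{B4} imply $2\la B(u,v),v\ra\le-c|v|^2+C(1+|u|^2)$. As $\zeta<1$, It\^o's formula and Young's inequality give, for $q\ge2$,
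\begin{equation}\label{Ymom}
\ve\frac d{dt}\EE|Y_t|^q\le-c\,\EE|Y_t|^q+C(1+\EE|X_t|^q).
\end{equation}
Hence $\EE|Y_t|^q\le C(1+\EE(X_t^*)^q)$. By \textbf{A3} and \textbf{A4},
\begin{equation}\label{energy}
|X_t|^2+2\theta\int_0^t\|X_s\|_{V_1}^\alpha ds\le|x|^2+C\int_0^t(1+|X_s|^2+|Y_s|^2)ds+2\int_0^t\la X_s,G_1(X_s)dW^1_s\ra.
\end{equation}
The Burkholder-Davis-Gundy (BDG) and Gronwall inequalities now bound $X^*$, and therefore $Y_t$. A second use of \eqref{energy} bounds $\int_0^T\|X_s\|^\alpha_{V_1}ds$ in every $L^q$. The same argument applies to $\bar X$. The bounds for $\Gamma_T$ and $\Lambda_T$ follow from the growth of $\rho+\sigma$.
\end{proof}

The next estimate has the factor $\delta$ where \cite[Lemma 3.2]{LRSX} has $\delta^{1/2}$, and it holds in every $L^q$.

\begin{lemma}\label{incr}
For $q\ge1$ and $0<\delta\le T$,
\[
\Big\|\int_0^{T-\delta}|\bar X_{t+\delta}-\bar X_t|^2dt\Big\|_q\le C\delta.
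\]
\end{lemma}

\begin{proof}
For almost every $t$ we have $\bar X_t\in L^\alpha(\Omega;V_1)$, so It\^o's formula applies to $s\mapsto\bar X_s-\bar X_t$ on $[t,t+\delta]$. Young's inequality and \textbf{A4} give
\[
|\bar X_{t+\delta}-\bar X_t|^2\le C\int_t^{t+\delta}(f_s+f_t)ds+2\int_t^{t+\delta}\la\bar X_s-\bar X_t,G_1(\bar X_s)dW^1_s\ra,
\]
where $f_s=(1+\|\bar X_s\|_{V_1}^\alpha)(1+\bar X^*)^{\beta+2}$. Integrate in $t$. The first term contributes at most $C\delta\int_0^Tf_sds$. By the stochastic Fubini theorem, the second contributes
\[
2\int_0^T\Big\la\int_{(s-\delta)^+}^{s\wedge(T-\delta)}(\bar X_s-\bar X_t)dt,\ G_1(\bar X_s)dW^1_s\Big\ra.
\]
The inner integral is adapted and has norm at most $2\delta\bar X^*$. The BDG inequality and Lemma \ref{mom} finish the proof.
\end{proof}

\subsection{The auxiliary process}\label{s32}

The three inequalities of \textbf{B2} and Young's inequality give
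\begin{equation}\label{diss}
2\la B(u,v)-B(u',v'),v-v'\ra+|G_2(u,v)-G_2(u',v')|^2\le-\tfrac\gamma2|v-v'|^2+C|u-u'|^2.
\end{equation}
Let $h$ be a $\GG_0$-measurable continuous path in $H_1$ such that $h^*$ has all moments. Consider the fast equation with input $h$,
\begin{equation}\label{input}
dY^h_t=\ve^{-1}B(h_t,Y^h_t)dt+\ve^{-1/2}G_2(h_t,Y^h_t)dW^2_t,\qquad r\le t\le T.
\end{equation}
It is a monotone equation with random coefficients. By \cite[Theorem 4.2.4]{LR}, it has a unique solution for each square integrable $\GG_r$-measurable initial value. By It\^o's formula and \eqref{diss}, any two solutions, with inputs $h$ and $h'$, satisfy
\begin{equation}\label{stab}
\EE_0|Y^h_t-Y^{h'}_t|^2\le e^{-\frac{\gamma(t-r)}{2\ve}}\EE_0|Y^h_r-Y^{h'}_r|^2+\frac C\ve\int_r^te^{-\frac{\gamma(t-s)}{2\ve}}|h_s-h'_s|^2ds.
\end{equation}

Let $\hat Y$ be the solution with input $\bar X$ and $\hat Y_0=y$. It is $(\mathscr F_t)$-adapted because $\bar X$ is. The argument for \eqref{Ymom} gives $\sup_{t\le T}\|\hat Y_t\|_q\le C$ for all $q$. We decompose
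\begin{equation}\label{dec}
F(X_t,Y_t)-\bar F(\bar X_t)=[F(X_t,Y_t)-F(\bar X_t,\hat Y_t)]+b_t+\xi_t,
\end{equation}
where the bias $b$ and the fluctuation $\xi$ are
\[
b_t=\EE_0F(\bar X_t,\hat Y_t)-\bar F(\bar X_t),\qquad\xi_t=F(\bar X_t,\hat Y_t)-\EE_0F(\bar X_t,\hat Y_t).
\]

\begin{lemma}\label{mix}
For $q\ge1$ and $0\le r\le s\le T$,
\[
\Big\|\int_0^T|b_t|^2dt\Big\|_q\le C\ve,\qquad\|\EE_r\xi_s\|_q\le Ce^{-c(s-r)/\ve}.
\]
\end{lemma}

\begin{proof}
Fix $t$. Let $Y^u$ solve \eqref{input} with a constant $\GG_0$-measurable input $u$ and $Y^u_0=y$. Then
\[
\EE_0F(u,Y^u_t)=P^u_{t/\ve}[F(u,\cdot)](y).
\]
For deterministic $u$ this is Brownian scaling. It extends to finitely valued $u$ by independence, and to general $u$ by \eqref{stab}. Take $u=\bar X_t$ and compare $Y^u$ with $\hat Y$. By \eqref{stab} and \eqref{erg},
\[
|b_t|^2\le\frac C\ve\int_0^te^{-\frac{\gamma\delta}{2\ve}}|\bar X_t-\bar X_{t-\delta}|^2d\delta+C(1+\bar X^*)^2e^{-ct/\ve}.
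\]
Integrating in $t$ and using Minkowski's inequality and Lemma \ref{incr}, we obtain
\[
\Big\|\int_0^T|b_t|^2dt\Big\|_q\le\frac C\ve\int_0^Te^{-\frac{\gamma\delta}{2\ve}}\delta\,d\delta+C\ve\le C\ve.
\]

Next let $\hat Y^r$ solve \eqref{input} with input $\bar X$ and $\hat Y^r_r=0$. It is a function of $W^1$ and of the increments of $W^2$ after $r$. Hence $\EE_rF(\bar X_s,\hat Y^r_s)=\EE_0F(\bar X_s,\hat Y^r_s)$, and
\[
\EE_r\xi_s=(\EE_r-\EE_0)\big[F(\bar X_s,\hat Y_s)-F(\bar X_s,\hat Y^r_s)\big].
\]
By \eqref{stab}, $\|\EE_r\xi_s\|_2\le Ce^{-\gamma(s-r)/(4\ve)}$. For $q>2$ we interpolate between this bound and $\|\EE_r\xi_s\|_{2q}\le\|\xi_s\|_{2q}\le C$.
\end{proof}

We now estimate the feedback term. Condition \textbf{B2} gives contraction in $L^2$, but not in every $L^q$. For higher moments we therefore use a pathwise bound.

\begin{lemma}\label{feed}
Let $\chi_t=w_t^{1/2}|Y_t-\hat Y_t|$. There is a random variable $\Theta\ge0$, with $\|\Theta\|_q\le C$ for every $q$, such that for $t\le T$,
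\[
\EE\int_0^t\chi_s^2ds\le C\,\EE\int_0^tz_s^2ds,\qquad\int_0^t\chi_sds\le C\Big(\int_0^tz_s^2ds\Big)^{1/2}+\sqrt\ve\,\Theta.
\]
\end{lemma}

\begin{proof}
Put $g_t=G_2(X_t,Y_t)-G_2(\bar X_t,\hat Y_t)$. Since $w$ is nonincreasing, \eqref{diss} gives
\[
\ve\,d(\chi_t^2)\le\big(-\tfrac\gamma2\chi_t^2+Cz_t^2\big)dt+2\sqrt\ve\,w_t\la Y_t-\hat Y_t,g_tdW^2_t\ra.
\]
As $\chi_0=0$, taking expectations proves the first claim.

Let $K_t=\ve+\int_0^tz_s^2ds$ and $S_t=(K_t+\chi_t^2)^{1/2}$. The square root is concave, so It\^o's formula yields
\[
\ve\,dS_t\le-\frac\gamma4\frac{\chi_t^2}{S_t}dt+C\frac{z_t^2}{S_t}dt+\sqrt\ve\,dN_t,\qquad dN_t=\frac{w_t}{S_t}\la Y_t-\hat Y_t,g_tdW^2_t\ra.
\]
Here $d\la N\ra_t\le|g_t|^2dt$, so $\|N^*\|_q\le C$ for every $q$. Moreover,
\[
\frac{\chi_t^2}{S_t}=S_t-\frac{K_t}{S_t}\ge\chi_t-K_t^{1/2},\qquad\int_0^t\frac{z_s^2}{S_s}ds\le\int_0^t\frac{dK_s}{K_s^{1/2}}\le2K_t^{1/2}.
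\]
Thus $\frac\gamma4\int_0^t\chi_sds\le CK_t^{1/2}+\ve^{3/2}+\sqrt\ve N^*$. This is the second claim, with $\Theta=C(1+N^*)$.
\end{proof}

\subsection{Resampling the fast noise}\label{s33}

Call $p\ge1$ \emph{admissible} if $p=1$ or if \textbf{A5} holds. For $r\le s$ put $D_{r,s}=1\wedge(\Gamma_s-\Gamma_r)$.

\begin{lemma}\label{res}
For $0\le r\le s\le T$,
\[
|\Phi_s-\EE_r\Phi_s|\le R_{r,s}+2Q_{r,s},
\]
where $\|R_{r,s}\|_{2p}\le C(s-r)$ for every admissible $p$, and
\[
Q_{r,s}=D_{r,s}(\Phi^*+\EE_r\Phi^*)+\Phi^*\,\EE_rD_{r,s}+\EE_r(\Phi^*D_{r,s}).
\]
\end{lemma}

\begin{proof}
On a product space, take a copy $\tilde W$ of $W^2$ that is independent of $(W^1,W^2)$. For a functional $\Psi$ of $(W^1,W^2)$, let $\Psi'$ be the same functional with $W^2$ replaced by
\[
t\mapsto W^2_{t\wedge r}+\tilde W_t-\tilde W_{t\wedge r}.
\]
If $\tilde\EE$ denotes integration over $\tilde W$, then $\tilde\EE\Psi'=\EE_r\Psi$. The pair $(X',Y')$ solves \eqref{sys} with the same $W^1$ and the new fast noise. It is adapted to the natural filtration of $(W^1,W^2,\tilde W)$ and has the same law as $(X,Y)$. Also $X'=X$ on $[0,r]$, and $\bar X'=\bar X$.

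For $t\ge r$ put
\[
J_t=\exp\Big(-\frac12\int_r^t[\rho(X'_a)+\sigma(X_a)]da\Big)|X_t-X'_t|,\qquad f_t=|F(X_t,Y_t)-F(X'_t,Y'_t)|.
\]
By Lemma \ref{mom}, $J_t$ and $f_t$ are bounded in every $L^q$. We have $J_r=0$, and \textbf{A2} gives
\[
d(J_t^2)\le2J_tf_tdt+dN_t
\]
with a martingale $N$. Under \textbf{A5}, $d\la N\ra_t\le CJ_t^4dt$. Hence, for every admissible $p$,
\[
\EE J_t^{2p}\le C\int_r^t\EE\big(J_a^{2p-1}f_a+J_a^{2p}\big)da.
\]
Let $m=\sup_{r\le t\le s}\|J_t\|_{2p}$. The inequalities of H\"older and Gronwall give $m^{2p}\le C(s-r)m^{2p-1}$. Therefore
\begin{equation}\label{J}
\|J_s\|_{2p}\le C(s-r).
\end{equation}

Write $D=D_{r,s}$. We claim that
\begin{equation}\label{pair}
|\Phi_s-\Phi'_s|\le eJ_s+2(D+D')\big(\Phi^*+(\Phi^*)'\big).
\end{equation}
This is clear if $D=1$ or $D'=1$. Otherwise $D=\Gamma_s-\Gamma_r<1$ and $D'=\Gamma'_s-\Gamma'_r<1$, and we use the identity
\[
\Phi_s-\Phi'_s=w'_s(X_s-X'_s)+(1-w'_s/w_s)\Phi_s.
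\]
Here $w_s'\le1$ and $|X_s-X'_s|\le e^{(D+D')/2}J_s\le eJ_s$. Furthermore,
\[
|\log(w'_s/w_s)|=\Big|\int_r^s[\sigma(X_a)-\sigma(X'_a)]da\Big|\le\max(D,D')<1,
\]
so $|1-w'_s/w_s|\le2(D+D')$. This proves \eqref{pair}.

Finally, $|\Phi_s-\EE_r\Phi_s|\le\tilde\EE|\Phi_s-\Phi'_s|$. The lemma follows from \eqref{pair} and \eqref{J}, with $R_{r,s}=e\,\tilde\EE J_s$.
\end{proof}

\subsection{The fluctuation estimate}\label{s34}

We use two inequalities for a discrete filtration $(\mathscr H_j)$ and $1\le q<\infty$; see \cite{Bu}. For martingale differences $m_j$, and for arbitrary random variables $f_j\ge0$,
\begin{equation}\label{BD}
\Big\|\max_l\Big|\sum_{j\le l}m_j\Big|\Big\|_q\le C_q\Big\|\Big(\sum_jm_j^2\Big)^{1/2}\Big\|_q,\qquad
\Big\|\sum_j\EE[f_j|\mathscr H_j]\Big\|_q\le q\Big\|\sum_jf_j\Big\|_q.
\end{equation}
The second is the dual form of Doob's maximal inequality.

\begin{proposition}\label{fluct}
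Let $I_t=\int_0^t\la\xi_s,\Phi_s\ra ds$. For every admissible $p$,
\[
\|I^*\|_p\le C\ve+C\sqrt\ve\,\|\Phi^*\|_{3p/2}.
\]
\end{proposition}

\begin{proof}
The proof has three steps. No constant depends on the index $k$ introduced below.

\smallskip\textbf{Step 1.} We expand $\xi$ into martingale projections. For $j\in\mathbb Z$ put $t_j=(j\ve)^+\wedge T$. For $j,k\ge0$ and $s\in[t_j,t_{j+1})$ define
\[
r_k(s)=t_{j-k},\qquad\xi^k_s=\EE_{t_{j-k+1}}\xi_s-\EE_{t_{j-k}}\xi_s,\qquad\Phi^k_s=\EE_{t_{j-k}}\Phi_s.
\]
Then $s-r_k(s)\le\delta_k:=(k+1)\ve$, and $\xi^k_s=0$ for $k>j$. Since $\EE_0\xi_s=0$, we have $\xi_s=\sum_k\xi^k_s$. Put
\[
L_k=\Big(\int_0^T|\xi^k_s|^2ds\Big)^{1/2},\qquad\Delta_k=\int_0^T|\xi^k_s|\,|\Phi_s-\Phi^k_s|ds.
\]
By Lemma \ref{mix}, for every $q$,
\begin{equation}\label{xik}
\sup_s\|\xi^k_s\|_q+\|L_k\|_q\le Ce^{-ck}.
\end{equation}

Fix $k$, and let
\[
m_j=\int_{t_j}^{t_{j+1}}\la\xi^k_s,\Phi^k_s\ra ds,\qquad a_j=\int_{t_j}^{t_{j+1}}|\xi^k_s|\,|\Phi^k_s|ds.
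\]
The variable $m_j$ is $\GG_{t_{j-k+1}}$-measurable, $\EE_{t_{j-k}}m_j=0$, and $|m_j|\le a_j$. Moreover,
\[
\sup_{t\le T}\Big|\int_0^t\la\xi^k_s,\Phi_s\ra ds\Big|\le\Delta_k+\max_l\Big|\sum_{j\le l}m_j\Big|+\max_ja_j.
\]
From $|\Phi^k_s|\le\Phi^*+|\Phi_s-\Phi^k_s|$ and the Cauchy-Schwarz inequality we get
\[
\Big(\sum_ja_j^2\Big)^{1/2}\le\sqrt\ve\,L_k\Phi^*+\Delta_k.
\]
Apply the first inequality of \eqref{BD}, then H\"older's inequality and \eqref{xik}, and sum over $k$. The result is
\begin{equation}\label{st1}
\|I^*\|_p\le C\sqrt\ve\,\|\Phi^*\|_{3p/2}+C\sum_{k\ge0}\|\Delta_k\|_p.
\end{equation}

\textbf{Step 2.} We estimate the term $Q$ of Lemma \ref{res}. Write $r=r_k(s)$, $D_s=D_{r,s}$ and $Q_s=Q_{r,s}$. Since $D_s^2\le\Gamma_s-\Gamma_{(s-\delta_k)^+}$, Fubini's theorem gives
\begin{equation}\label{count}
\int_0^TD_s^2ds\le\delta_k\Gamma_T.
\end{equation}
Let $M=\Phi^*+\max_j\EE_{t_j}\Phi^*$. Doob's inequality gives $\|M\|_{3p/2}\le C\|\Phi^*\|_{3p/2}$. By the conditional Cauchy-Schwarz inequality, $(\EE_r(\Phi^*D_s))^2\le M\,\EE_r(\Phi^*D_s^2)$. Therefore
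\[
\int_0^TQ_s^2ds\le3M^2\Pi_1+3M\Pi_2,
\]
where
\[
\Pi_1=\int_0^T\big(D_s^2+\EE_{r_k(s)}D_s^2\big)ds,\qquad\Pi_2=\int_0^T\EE_{r_k(s)}(\Phi^*D_s^2)ds.
\]
The function $r_k$ is constant on each $[t_j,t_{j+1})$. Hence the second inequality of \eqref{BD}, \eqref{count} and Lemma \ref{mom} give
\[
\|\Pi_1\|_{3p}\le C\delta_k,\qquad\|\Pi_2\|_p\le p\,\delta_k\|\Phi^*\Gamma_T\|_p\le C\delta_k\|\Phi^*\|_{3p/2}.
\]
By H\"older's inequality and \eqref{xik},
\begin{align}
\Big\|L_k\Big(\int_0^TQ_s^2ds\Big)^{1/2}\Big\|_p
&\le C\|L_k\|_{6p}\Big(\|M\|_{3p/2}\|\Pi_1\|_{3p}^{1/2}+\|M\|_{3p/2}^{1/2}\|\Pi_2\|_p^{1/2}\Big)\nonumber\\
&\le Ce^{-ck}\delta_k^{1/2}\|\Phi^*\|_{3p/2}.\label{st2}
\end{align}

\textbf{Step 3.} By Lemma \ref{res}, \eqref{xik} and \eqref{st2},
\begin{align*}
\|\Delta_k\|_p&\le\int_0^T\|\xi^k_s\|_{2p}\|R_{r_k(s),s}\|_{2p}\,ds+2\Big\|L_k\Big(\int_0^TQ_s^2ds\Big)^{1/2}\Big\|_p\\
&\le Ce^{-ck}\big(\delta_k+\delta_k^{1/2}\|\Phi^*\|_{3p/2}\big).
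\end{align*}
Inserting this into \eqref{st1} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By It\^o's formula and \textbf{A2},
\[
z_t^2\le2\int_0^t\la F(X_s,Y_s)-\bar F(\bar X_s),\Phi_s\ra ds+N_t,\qquad N_t=2\int_0^t\la\Phi_s,[G_1(X_s)-G_1(\bar X_s)]dW^1_s\ra.
\]
By \textbf{A4} and Lemma \ref{mom}, $N$ is an $(\mathscr F_t)$-martingale. The decomposition \eqref{dec} and the Lipschitz continuity of $F$ give
\begin{equation}\label{basic}
z_t^2\le C\int_0^t(z_s^2+z_s\chi_s)ds+\Xi+N_t,\qquad\Xi:=\int_0^T|b_s|^2ds+2I^*.
\end{equation}
By Lemma \ref{mix} and Proposition \ref{fluct}, for admissible $p$,
\begin{equation}\label{Xi}
\|\Xi\|_p\le C\ve+C\sqrt\ve\,\|z^*\|_{3p/2}<\infty.
\end{equation}

We first work without \textbf{A5}. Let $\tau\le t$ be a stopping time. By \eqref{basic} and the first part of Lemma \ref{feed},
\[
\EE z_\tau^2\le C\int_0^t\EE z_s^2ds+\EE\Xi.
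\]
Taking $\tau=t$ and applying Gronwall's inequality, we get $\sup_t\EE z_t^2\le C\EE\Xi$. The same display then gives $\EE z_\tau^2\le C\EE\Xi$ for every stopping time $\tau\le T$. Stopping when $z$ first reaches $\lambda$ shows that
\[
\PP(z^*\ge\lambda)\le C\lambda^{-2}\EE\Xi,\qquad\text{and hence}\qquad\EE(z^*)^q\le C(\EE\Xi)^{q/2}\quad(0<q<2).
\]
Use this with $q=3/2$ in \eqref{Xi} with $p=1$. We obtain $\EE\Xi\le C\ve+C(\ve\,\EE\Xi)^{1/2}$, so $\EE\Xi\le C\ve$. This proves \eqref{m1} and the first assertion of (ii). Also, for $\lambda>1$,
\[
\PP(Z^*\ge\lambda\sqrt\ve)\le\PP(z^*\ge\sqrt{\lambda\ve})+\PP(\Lambda_T\ge\log\lambda)\le\frac C\lambda+\frac C{\log\lambda},
\]
which proves \eqref{m2}.

Now assume \textbf{A5}, and let $p\ge1$. Put $\omega_t=(\int_0^tz_s^2ds)^{1/2}$. By \eqref{basic} and the second part of Lemma \ref{feed},
\[
(z_t^*)^2\le C\omega_t^2+Cz_t^*(\omega_t+\sqrt\ve\,\Theta)+\Xi+N_t^*.
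\]
Since $d\la N\ra_t\le Cz_t^4dt$, the BDG inequality gives $\|N^*_t\|_p\le C\|z_t^*\omega_t\|_p$. The inequalities of Young and Minkowski then yield
\[
\|z_t^*\|_{2p}^2\le C\int_0^t\|z_s^*\|_{2p}^2ds+C\ve+C\|\Xi\|_p.
\]
By Gronwall's inequality and \eqref{Xi}, $\|z^*\|_{2p}^2\le C\ve+C\sqrt\ve\|z^*\|_{2p}$. The left side is finite, so $\|z^*\|_{2p}\le C\sqrt\ve$.\qed

\subsection{Proof of Theorem \ref{univ}}

We need tail bounds for the energy
\[
\cE_t=1+|\bar X_t|^2+2\theta\int_0^t\|\bar X_s\|^\alpha_{V_1}ds.
\]

\begin{lemma}\label{tail}
For $R\ge1$ we have $\PP(\cE^*>R)\le Ce^{-c(\log R)^2}$. If $G_1$ is bounded, then $\PP(\cE^*>R)\le Ce^{-cR}$.
\end{lemma}

\begin{proof}
By \textbf{A3} and \textbf{A4}, $d\cE_t\le C_0\cE_tdt+dN_t$, where $N$ is a martingale with $d\la N\ra_t\le C\cE_t^2dt$. By concavity,
\[
\log\cE_t\le\log\cE_0+C_0t+\int_0^t\cE_s^{-1}dN_s.
\]
If $G_1$ is bounded, then $d\la N\ra_t\le C\cE_tdt$, and we use instead
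\[
e^{-C_0t/2}\cE_t^{1/2}\le\cE_0^{1/2}+\frac12\int_0^te^{-C_0s/2}\cE_s^{-1/2}dN_s.
\]
In each case the last term is a continuous martingale whose quadratic variation is bounded by a constant. Its supremum therefore has a Gaussian tail, and both claims follow.
\end{proof}

On the event $\Omega_\ve=\{\Lambda_T\le\ell_\ve/2,\ z^*\le\ve^{3/8}\}$ we have $Z^*\le\ve^{1/8}$. By \eqref{m1}, $\PP(z^*>\ve^{3/8})\le C\ve^{1/4}$. The Cauchy-Schwarz inequality and Lemma \ref{mom} give
\[
\EE(Z^*)^p\le\ve^{p/8}+C\,\PP(\Omega_\ve^c)^{1/2}\le\ve^{p/8}+C\ve^{1/8}+C\,\PP(\Lambda_T>\ell_\ve/2)^{1/2}.
\]
Since $\sigma=0$, we have $\Lambda_T\le C(\cE^*)^{(\beta+2)/2}$. Lemma \ref{tail} bounds the last term by the right side of \eqref{u1}, and by that of \eqref{u2} if $G_1$ is bounded. The powers of $\ve$ obey the same bounds.\qed

\section{Application to examples}\label{S4}

We return to the four equations of \cite[Section 4]{LRSX}, where \textbf{A1}--\textbf{A4} are checked with $\sigma=0$. As there, $F$ is Lipschitz and $G_1$ satisfies \textbf{A5}. The fast equation can be any equation satisfying \textbf{B1}--\textbf{B4}. By \eqref{m2}, the error is of order $\ve^{1/2}$ in probability in all four cases, so we discuss only the moments. Below, $\mathcal O\subset\RR^d$ is a bounded domain.

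\subsection{Stochastic porous medium equations}
Let $m\ge2$, $V_1=L^m(\mathcal O)$, $H_1=(H^{1,2}_0(\mathcal O))^*$ and $A(u)=\Delta\Psi(u)$. Here $\Psi$ is continuous and nondecreasing, with $s\Psi(s)\ge c|s|^m-C$ and $|\Psi(s)|\le C(1+|s|^{m-1})$. The operator $A$ is monotone, so $\rho$ is constant. By Corollary \ref{cor}(i), \eqref{half} holds for all $p>0$ and all $(x,y)\in H_1\times H_2$.

\subsection{Stochastic $p$-Laplace equation}
Let $m\ge2$, $V_1=H^{1,m}_0(\mathcal O)$, $H_1=L^2(\mathcal O)$ and $A(u)=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$. Again $\rho$ is constant, and \eqref{half} holds for all moments and all initial data.

\subsection{Stochastic Burgers equation}
Let $V_1=H^{1,2}_0(0,1)$, $H_1=L^2(0,1)$ and $A(u)=u''+uu'$. Put $h=u-v$. Integration by parts and the Gagliardo-Nirenberg inequality give
\begin{align*}
2\la A(u)-A(v),h\ra&=-2|h'|^2+\int_0^1v'h^2\\
&\le-2|h'|^2+C|v'|\,|h|^{3/2}|h'|^{1/2}\le C\|v\|_{V_1}^{4/3}|h|^2.
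\end{align*}
We may thus take $\rho(v)=C(1+\|v\|_{V_1}^{4/3})$, and then $\Lambda_T\le C(\cE^*)^{2/3}$.

If $G_1$ is bounded, Lemma \ref{tail} shows that $\EE e^{\lambda\Lambda_T}<\infty$ for every $\lambda$. Hence \eqref{half} holds for all $p>0$ and all $(x,y)\in H_1\times H_2$. Compared with \cite{GS}, the slow noise may be multiplicative, and we need no differentiability, no smallness of $F$ and no regularity of $x$.

\subsection{Stochastic 2D Navier-Stokes equation}
Let $\mathcal O\subset\RR^2$ be smooth. Let $V_1$ consist of the divergence-free fields in $H^{1,2}_0(\mathcal O;\RR^2)$, and let $H_1$ be its closure in $L^2$. Put $A(u)=P[\Delta u-(u\cdot\nabla)u]$, where $P$ is the Leray projection. For $h=u-v$,
\begin{equation}\label{NS}
\la A(u)-A(v),h\ra=-\|h\|_{V_1}^2-\int(h\cdot\nabla)v\cdot h.
\end{equation}
Ladyzhenskaya's inequality $\|h\|_{L^4}^2\le C|h|\|h\|_{V_1}$ allows the choice $\rho(v)=C(1+\|v\|_{V_1}^2)$. Then $\Lambda_T\le C\cE^*$.

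If $G_1$ is bounded, Lemma \ref{tail} and Corollary \ref{cor}(ii) give $p_0>0$ such that \eqref{half} holds for $p<p_0$. Interpolation with Lemma \ref{mom} then gives a positive polynomial rate for every moment.

In the periodic case more is true.

\begin{proposition}
Consider the same equation for mean-zero divergence-free fields on the two-dimensional torus. If $x\in V_1$ and $\sup_v\|G_1(v)\|_{L_2(U_1,V_1)}<\infty$, then \eqref{half} holds for every $p>0$.
\end{proposition}

\begin{proof}
For $v\in H^2$, the integral in \eqref{NS} is bounded in absolute value by
\[
\|\nabla v\|_{L^4}|h|\|h\|_{L^4}\le C|\Delta v|\,|h|^{3/2}\|h\|_{V_1}^{1/2}\le\|h\|_{V_1}^2+C|\Delta v|^{4/3}|h|^2.
\]
So we may take $\rho(v)=C(1+\min\{\|v\|_{V_1}^2,|\Delta v|^{4/3}\})$, with $|\Delta v|=\infty$ for $v\notin H^2$.

Let $u^n$ be the Fourier-Galerkin approximations of \eqref{ave}, and put
\[
\cE^n_t=1+\|u^n_t\|_{V_1}^2+\int_0^t|\Delta u^n_s|^2ds.
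\]
On the torus $\la(u^n\cdot\nabla)u^n,\Delta u^n\ra=0$. Also $2|\la\bar F(u^n),\Delta u^n\ra|\le|\Delta u^n|^2+C(1+|u^n|^2)$. Hence $d\cE^n_t\le C\cE^n_tdt+dN^n_t$ with $d\la N^n\ra_t\le C\cE^n_tdt$, uniformly in $n$. The proof of Lemma \ref{tail} gives $\lambda_0>0$ such that
\[
\sup_n\EE\exp\Big(\lambda_0\int_0^T|\Delta u^n_s|^2ds\Big)<\infty.
\]

This expectation is a convex lower semicontinuous functional of $u^n\in L^2([0,T]\times\Omega;V_1)$. By the construction in \cite[Section 5.1]{LR}, $\bar X$ is the weak limit of a subsequence of $u^n$ in that space. So the same bound holds for $\bar X$. Since $\Lambda_T\le C+C(\int_0^T|\Delta\bar X_s|^2ds)^{2/3}$, all exponential moments of $\Lambda_T$ are finite, and Corollary \ref{cor}(ii) applies.
\end{proof}

We do not know whether \eqref{half} holds for large $p$ for the Navier-Stokes equation with Dirichlet conditions and bounded noise. For the Burgers and Navier-Stokes equations with unbounded $G_1$, we obtain the conclusions of Theorem \ref{main} and \eqref{u1}, but we do not decide \eqref{half}.

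\section{Appendix}

Here we prove Theorem \ref{sharp}. All four examples have the same fast equation,
\[
V_2=H_2=U_2=\RR,\qquad dY_t=-\ve^{-1}Y_tdt+\ve^{-1/2}dW^2_t,\qquad Y_0=0.
\]
It satisfies \textbf{B1}--\textbf{B4}. In each example $F(u,v)=vf$ for a fixed $f\in H_1$, so $\bar F=0$. We always have $\alpha=2$.

\begin{lemma}\label{gauss}
Let $\ve\le h\le t\le T$, and let $g\ge0$ be a continuous process on $[0,t]$ that is a function of $W^1$. Conditionally on $W^1$, the variable $\int_0^tg_sY_sds$ is centred Gaussian with variance at least $c\,\ve h\min_{[0,h]}g^2$, where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
The process $Y$ is centred Gaussian and independent of $W^1$. Its covariance $\frac12(e^{-|s-r|/\ve}-e^{-(s+r)/\ve})$ is nonnegative. So the conditional variance is at least $\min_{[0,h]}g^2$ times the variance of
\begin{equation}\label{OU}
\int_0^hY_sds=\sqrt\ve\int_0^h\big(1-e^{-(h-s)/\ve}\big)dW^2_s.
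\end{equation}
The latter variance is at least $\frac12(1-e^{-1/2})^2\ve h$.
\end{proof}

\noindent\textbf{Proof of (i).}
Take $V_1=H_1=\RR$, $A=0$, $G_1=0$ and $f=1$. Then $X^\ve_T-\bar X_T=\int_0^TY_sds$. By \eqref{OU}, $\ve^{-1/2}(X^\ve_T-\bar X_T)$ is centred Gaussian with variance tending to $T$.\qed

\medskip\noindent\textbf{Proof of (ii) and (iii).}
Let $m=\beta+2$ and $k(a)=(1+a^2)^{m/2}$. Choose $\varphi\in C_c^\infty(\RR)$ with $\varphi(r)=r$ for $|r|\le1$. Take $V_1=H_1=\RR^2$, $U_1=\RR$ and
\[
A(a,u)=\big(0,\varphi(k(a)u)\big),\qquad f=(0,1),\qquad x=(1,0).
\]
Let $G_1(a,u)=(a,0)$ in case (ii), and $G_1=(1,0)$ in case (iii).

Since $A$ is smooth and bounded, \textbf{A1} and \textbf{A3}--\textbf{A5} hold. The functions $k'/k$ and $r\varphi'(r)$ are bounded, so $|\partial_aA|\le C$. Also $|\partial_uA|\le Ck(a)$. Hence
\[
|A(a,u)-A(a',u')|\le C|a-a'|+Ck(a')|u-u'|.
\]
Thus \textbf{A2} holds with $\sigma=0$ and $\rho(a,u)=Ck(a)$, which has the required growth.

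We have $\bar X_t=(a_t,0)$ and $X^\ve_t=(a_t,u_t)$, where
\[
\dot u_t=\varphi(k(a_t)u_t)+Y_t,\qquad u_0=0.
\]
Here $a_t=\exp(W^1_t-t/2)$ in case (ii), and $a_t=1+W^1_t$ in case (iii).

Put $L=(\ell_\ve/T)^{1/m}$, and let $\ve$ be so small that $L\ge1$ and $\ve\le T/2$. Let $\lambda=\log L+1+T/2$ in case (ii), and $\lambda=L$ in case (iii). Consider the event
\[
E=\big\{|W^1_t-\lambda\min(2t/T,1)|\le1\text{ for all }t\le T\big\}.
\]
The Cameron-Martin formula and the symmetry of Brownian motion give
\[
\PP(E)\ge e^{-\lambda^2/T}\,\PP\Big(\sup_{t\le T}|W^1_t|\le1\Big)=ce^{-\lambda^2/T}.
\]
On $E$ we have $a_t\ge L$ on $[T/2,T]$ and $|a_t|\le CL$ on $[0,T]$. Therefore
\begin{equation}\label{onE}
\int_{T/2}^Tk(a_t)dt\ge\frac{\ell_\ve}2,\qquad\sup_{t\le T}k(a_t)\le C\ell_\ve\qquad\text{on }E.
\end{equation}

Let
\[
\tilde u=\int_0^T\exp\Big(\int_s^Tk(a_r)dr\Big)Y_sds.
\]
On $E$, the exponential is at least $\ve^{-1/2}$ for $s\le T/2$. Lemma \ref{gauss} with $h=T/2$ gives $\PP(E\cap\{|\tilde u|>1\})\ge c\,\PP(E)$.

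If $k(a_t)|u_t|\le1$ for all $t\le T$, then $u$ solves the linear equation $\dot u=k(a)u+Y$, and so $|\tilde u|=|u_T|\le1$. Hence, by \eqref{onE}, $u^*\ge c/\ell_\ve$ on $E\cap\{|\tilde u|>1\}$. We conclude that
\[
m_p(\ve)\ge c\,\ell_\ve^{-p}e^{-\lambda^2/T}.
\]
For small $\ve$ we have $\lambda^2\le C(\log\ell_\ve)^2$ in case (ii), and $\lambda^2\le C\ell_\ve^{2/(\beta+2)}$ in case (iii). In both cases the factor $c\,\ell_\ve^{-p}$ is absorbed by enlarging $C$.\qed

\medskip\noindent\textbf{Proof of (iv).}
Let $H_1=U_1=\ell^2$, with standard basis $(e_n)_{n\ge1}$, and let $V_1=\{u:\sum n^2u_n^2<\infty\}$. Let $\pi_n$ be the nearest-point projection of $\RR$ onto $[-n^{-2},n^{-2}]$. Put
\[
(Au)_n=-\tfrac12n^2u_n,\qquad G_1(u)e_n=n\,\pi_n(u_n)e_n,\qquad f=(1/n)_{n\ge1},\qquad x=0.
\]
Then $|G_1(u)|^2\le\sum n^{-2}$. Each $\pi_n$ is $1$-Lipschitz, so \textbf{A1}--\textbf{A4} hold with $\rho=\sigma=0$. Moreover $\bar X=0$.

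For small $\ve$ put
\[
L=\ell_\ve/2,\qquad n=\big\lceil((L+1)/T)^{1/2}\big\rceil,\qquad h=n^{-2},\qquad t=(L+1)h,
\]
so that $\ve\le h\le t\le T$. Let $W$ be the $n$-th coordinate of $W^1$. Until its absolute value reaches $n^{-2}$, the $n$-th coordinate of $X^\ve$ agrees with the solution of
\[
d\tilde u_s=-\tfrac12n^2\tilde u_sds+n\tilde u_sdW_s+n^{-1}Y_sds,\qquad\tilde u_0=0.
\]
Hence $|\tilde u_t|>n^{-2}$ implies $\sup_{s\le T}|X^\ve_s|\ge n^{-2}$. By variation of constants,
\[
\tilde u_t=\int_0^tg_sY_sds,\qquad g_s=n^{-1}\exp\big(n(W_t-W_s)-n^2(t-s)\big).
\]

Consider the event
\[
E=\Big\{\sup_{s\le h}n|W_h-W_s|\le1\Big\}\cap\big\{n(W_t-W_h)\ge2L\big\}.
\]
The two events in this intersection are independent. By scaling, the first has a fixed positive probability. Since $n(W_t-W_h)$ has variance $L$, we get
\[
\PP(E)\ge cL^{-1/2}e^{-2L}=cL^{-1/2}\ve.
\]
On $E$ we have $g_s\ge n^{-1}e^{L-2}=e^{-2}n^{-1}\ve^{-1/2}$ for $s\le h$. By Lemma \ref{gauss}, the conditional variance of $\tilde u_t$ is at least $cn^{-4}$ on $E$. Thus $\PP(|\tilde u_t|>n^{-2})\ge c\,\PP(E)$, and
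\[
m_p(\ve)\ge c\,n^{-2p}L^{-1/2}\ve\ge c\,\ve\,\ell_\ve^{-p-1/2}.
\]
This completes the proof of Theorem \ref{sharp}.\qed

\end{document}
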